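# Truthful Lotteries for Half of the Truncated Proportional Share

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible goods can always be allocated so that each of $n$ additive agents gets $n/(2n-1)$ of her *truncated proportional share* (TPS), and no larger fraction is possible. It has been open how much of this guarantee survives when valuations are private and the mechanism must be truthful in expectation. The best known factor, for both the TPS and the maximin share, is $1/6$. We show that asymptotically nothing is lost. With free disposal, an exactly truthful-in-expectation mechanism gives *every* agent $1/2-o(1)$ of her TPS in *every* realized allocation. The constant $1/2$ is optimal for the TPS, and the guarantee carries over to the maximin share. Our assignment probabilities depend on cardinal values. We show that no anonymous rule that computes them from rankings can exceed $0.382$ for large $n$.

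## 1 Introduction

Share guarantees are a standard measure of fairness for indivisible goods. The best known benchmark is the *maximin share* (MMS) [6]. The *truncated proportional share* (TPS) of Babaioff, Ezra and Feige [2] is at least as large. Its approximability is known exactly: the optimal factor for $n$ agents is $n/(2n-1)$.

These guarantees assume that the valuations are known. When they are reported, deterministic truthful mechanisms do poorly [1], so recent work studies randomized mechanisms that are *truthful in expectation* (TIE) and fair in every realization. Bu and Tao [5] obtained $1/n$ of the MMS. Babaioff, Feige and Manaker Morag [3] obtained $\Theta(1/\log n)$ of the TPS, and the optimal $2/3$ for two agents. Ma, Tao and Wang [11] gave the first constant, $1/6$, and asked for the largest TPS factor that any TIE mechanism can achieve.

We settle this question in the limit of many agents: the answer is $1/2$. Our contributions are as follows. (i) We show that the assignment probabilities used in [11] cannot give more than $(3-\sqrt5)/2+o(1)$, however they are rounded. (ii) We design a truthful cardinal rule in which each agent picks from three menus. (iii) We implement this rule by a lottery whose outcomes are all $(1/2-o(1))$-TPS allocations. The main difficulty is that an agent may be unable to afford *any* loss of probability on her valuable goods. We handle this with an exact correction lemma based on Brouwer's theorem.

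**Additional Related Work.** Babaioff and Frosh [4] show that TIE mechanisms cannot exceed $9/10$ of the MMS for $n\ge3$, even with free disposal. Several of our ingredients come from earlier work. Fixing truthful marginals and then rounding them, with valuable goods treated separately, is the approach of [3, 5, 11]. Spreading out the agents who miss a valuable good is an idea from [11]. Subtracting the average choice of the other agents comes from wagering mechanisms [9] and also appears in [11]. Discarded shares serve as payments in [8]. We also use the rounding theorem of Budish, Che, Kojima and Milgrom [7], and bag filling (see [10]).

## 2 Fair Division Preliminaries

There are $n$ agents and a finite set $M$ of goods. Agent $i$ has an additive valuation $v_i\in\mathbb R_{\ge0}^M$. For a vector $y$ we write $y(S)=\sum_{g\in S}y_g$, and $|y|$ for the sum of all its entries. Inequalities between vectors are coordinatewise.

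The share $\mathrm{TPS}_i$ is the largest $t$ with $\sum_g\min\{v_{ig},t\}=nt$. It is zero if $|M|<n$, so we assume $|M|\ge n$. Each agent ranks the goods by value, breaking ties by index. Let $R_i(d)$ be her value for the goods outside her top $n-d$, interpolated linearly for real $d\in[0,n]$. This function is convex and nondecreasing. The sum $\sum_g\min\{v_{ig},t\}$ is the minimum over $k$ of $kt$ plus the value outside the top $k$ goods. Hence
$$\mathrm{TPS}_i=\min_{1\le d\le n}R_i(d)/d.\tag{1}$$

A *mechanism* maps reports to a lottery over allocations, in which goods may be left unallocated. Its *marginal* $x_{ig}$ is the probability that $i$ gets $g$. It is TIE if truthful reporting maximizes $v_i\cdot x_i$, whatever the others report. It is *$\rho$-TPS* if every realized allocation gives every agent $i$ at least $\rho\,\mathrm{TPS}_i$.

**Example 1** ([2]). Suppose there are $2n-1$ goods, each worth $1$ to everyone. Every TPS is $(2n-1)/n$, and someone gets at most one good. Thus $\rho\le n/(2n-1)$.

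A *fractional allocation* consists of bundles $y_i\ge0$ with $\sum_iy_i\le1$.

**Lemma 2** ([7]). *Given a fractional allocation $y$ and a chain of sets of goods for each agent, there is a lottery with marginals $y$ in which each agent $i$ always gets $\lfloor y_i(S)\rfloor$ or $\lceil y_i(S)\rceil$ goods from each set $S$ of her chain.*

Order the goods with $0<y_{ig}<1$ by decreasing value, and take the prefixes as the chain. By summation by parts, the realized value differs from $v_i\cdot y_i$ by at most the largest value of such a good. The one-agent case gives a way to *sample evenly*. It draws a set with prescribed inclusion probabilities whose size is its mean rounded up or down, and whose total weight is within the largest single weight of its mean.

A lottery with marginals *at most* a fractional allocation $x$ can be topped up to have marginals exactly $x$: whenever a good is unallocated, assign it at random with the appropriate probabilities. Nobody's value decreases.

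## 3 The Limits of Rankings

We first see why earlier marginals cannot reach $1/2$. The following applies to the rule of [11] and to every anonymous rule based on rankings.

**Proposition 3.** *Let $\rho>\alpha=(3-\sqrt5)/2$. For large $n$, no $\rho$-TPS mechanism has all marginals at most $1/n$ whenever the rankings coincide.*

*Proof.* Take $n-1+N$ goods, where $N=\lfloor n/(1-\alpha)\rfloor$. Agent 1 values the first $n-1$ goods at $1$ and the rest at $1/N$, so her TPS is $1$. The others value every good at $1$. Their TPS tends to $1/\alpha$, so each needs two goods. With positive probability agent 1 gets none of the first $n-1$ goods, and she then needs $\rho N$ others. This requires $(1-\rho)N\ge n-1$, which fails for large $n$. ∎

In this instance agent 1 must be given extra probability on her top goods, although everyone ranks them first. Our main result does this truthfully.

**Theorem 4.** *For every $\varepsilon\in(0,1/100]$ there is $n_0$ such that, for every $n\ge n_0$ and every number of goods, some TIE mechanism is $(1/2-9\varepsilon)$-TPS. Consequently, the optimal TPS factor of TIE mechanisms tends to $1/2$ as $n\to\infty$.*

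Three qualifications are in order. The threshold $n_0$ is large, and we do not determine the optimal factor for small $n$. Unlike the mechanism of [11], ours discards goods, and we claim neither ex-ante envy-freeness nor polynomial running time. Finally, optimality of $1/2$ concerns the TPS only.

## 4 Eliciting Values with Three Menus

Set $d_0=\lceil100/\varepsilon\rceil$, $K=3d_0$ and $\lambda=\varepsilon/(50d_0)$. Then choose positive constants $\eta,\gamma,\delta,\delta'$ in this order, each sufficiently small in terms of the earlier ones, and let $n$ be sufficiently large. Put
$$\tau=3K\eta\le\lambda,\qquad D=\lceil\delta n\rceil,\qquad \nu=\lambda/(8\sqrt n).$$
Unless stated otherwise, $O(\cdot)$ may depend on these constants, but not on $n$ or the instance.

A menu is a set of vectors in $\mathbb R^M$. From each menu we select for agent $i$ a vector maximizing its inner product with $v_i$.

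**The first menu** identifies her valuable goods. Let $c(d)=\prod_{j=1}^d(1-\frac1{2j})$, so that $c(d)\ge1/(2\sqrt n)$ for $d\le n$. The menu consists of the vectors $-c(d)\mathbf 1_{M\setminus H}$ with $|H|=n-d$ and $0\le d\le n$.

Let $d_i$ be the smallest integer minimizer of $c(d)R_i(d)$. Her top $n-d_i$ goods form the *high* set $H_i$, and the rest form the *low* set $L_i$. Her choice is $a_i=-c(d_i)\mathbf 1_{L_i}$. Her *acceptable* goods are
$$A_i=H_i\cup\{g:v_{ig}>\mathrm{TPS}_i/2\}.$$
Let $\varphi_g$ be the fraction of agents for whom $g$ is low.

**The second menu** helps agents such as agent 1 in Proposition 3. It consists of the vectors $\mathbf 1_T$ with $|T|=n$ and $\frac12+\frac12\mathbf 1_{T'}$ with $|T'|=n-D$. If $R_i(D)\ge2R_i(0)$, we call $i$ *focused*, and her choice is $\psi_i=\mathbf 1_{T_i}$ for her top $n$ goods $T_i$. Otherwise $\psi_i$ has the second form, with $T'$ her top $n-D$ goods.

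**The third menu** sells extra probability on a given set $O$ of goods. It consists of the vectors $b-\pi$, where $0\le b\le K\mathbf 1_O$ and
$$\pi=\sigma(\mathbf 1-p),\qquad p\in[0,1]^M,\qquad |p|=n-e,\qquad e\in[1,n],\qquad\sigma=\frac{|b|}{2e}\le\frac34 .$$
By (1), a unit of $b$ costs at least $\mathrm{TPS}_i/2$.

**Lemma 5.** *For every agent $i$:*

1. *Every acceptable good is worth at least $\mathrm{TPS}_i/2$, and $|A_i|\le2n$. If $d_i\ge1$, then $R_i(d_i)>0$ and every low good is worth at most $R_i(d_i)/(2d_i)$.*
2. *If $i$ is focused, then $d_i\le D$ and $|A_i\setminus T_i|\le2D$. Otherwise $d_i\ge D/5$.*
3. *For every $O$, the third menu has an optimal choice with $b$ supported on $A_i\cap O$, $e\ge d_i$, $\pi(H_i)=\sigma(e-d_i)$ and $|H_i\cap O|\le|b|$, and with either $b=K\mathbf 1_{A_i\cap O}$ or $\sigma=3/4$.*

Proofs not given in the main text are in the appendix.

**The marginals.** Let $k_g$ count the agents who accept $g$, and let $k_g^{-i}$ count those other than $i$. For each threshold $f\in F=\{\lceil\eta n\rceil,\dots,2\lceil\eta n\rceil-1\}$, let $b_i^f-\pi_i^f$ be the choice from Lemma 5 for the set $\{g:k_g^{-i}<f\}$. Write $\bar a_{-i}$ and $\bar\psi_{-i}$ for averages over the other agents, and let $\Gamma_i=\lambda(\psi_i-\bar\psi_{-i})$. Define
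$$n\,x_i=\mathbf 1+\lambda(a_i-\bar a_{-i})+\Gamma_i+\frac1{|F|}\sum_{f\in F}\Big(b_i^f-\pi_i^f-\tau\mathbf 1_{\{g:\,k_g^{-i}\le f\}}\Big).\tag{2}$$

**Proposition 6.** *The matrix $x$ is a fractional allocation, and any mechanism with these marginals is TIE.*

*Proof.* We have $nx_i\ge1/4-2\lambda-\tau>0$. The second and third terms of (2) each sum to zero over the agents. If $b^f_{ig}>0$ for some $i$, then $k_g\le f$. In that case at most $Kf\le\tau n$ is bought on $g$, and all $n$ agents are charged $\tau$ on it. Hence $\sum_ix_i\le1$.

Agent $i$'s report affects $x_i$ only through her choices from menus that she cannot influence. A truthful report makes each choice optimal. ∎

**Plans.** Fix $f$. Call $O=\{g:k_g\le f\}$ the *open* goods and $C=M\setminus O$ the *contested* goods. We assign each agent a possibly random *plan* with one of two roles. A *sharer* either gets an acceptable contested good or a share of her low goods. A *self-sufficient* agent relies on acceptable goods, contested or open.

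Units of acceptable contested goods will be called *seats*. In the next lemma, $Y_i$ is the agent's total allowance, $s_i$ her allowance for seats, $h_i$ a slightly smaller nominal use of seats, and $z_i$ her use of open goods. All are in units of $1/n$.

**Lemma 7.** *For each $f$ and $i$ there are a random role and random nonnegative vectors $Y_i,s_i,h_i,z_i$ such that $X_i^f=\mathbb EY_i$ satisfies $\sum_iX_i^f\le n$ and $\frac1{|F|}\sum_fX_i^f\le nx_i$, and the following always hold.*

- *(P1) The vectors $h_i,s_i,z_i$ are supported on $H_i\cap C$, $A_i\cap C$ and $A_i\cap O$, respectively. On $(A_i\setminus H_i)\cap C$ we have $s_i=\varepsilon/8$. On $H_i\cap C$ we have $1/5\le h_i\le1$ and $h_i+\frac\nu2(1-h_i)+\nu\varphi\le s_i\le1+\nu\varphi$.*
- *(P2) $Y_i\ge s_i+z_i+\nu\varphi$. The right side may be increased by $(1-\varepsilon)\mathbf 1_{L_i}$ for a sharer, and in addition by $\Gamma_i\mathbf 1_{H_i}\ge0$ for a focused agent.*
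- *(P3) A sharer has $d_i\ge1$, $z_i=0$ and $n-|h_i|\le(1+2\varepsilon)d_i$. If also $d_i\le d_0$, then $A_i\subseteq C$, $h_i=\mathbf 1_{H_i}$, and $Y_i\ge1-4\lambda$ on $L_i$.*
- *(P4) A self-sufficient agent has $z_i\le4K/\varepsilon$ and $|h_i|+|z_i|\ge n+\max\{d_i/3,|z_i|/16\}$.*

## 5 Constructing the Lottery

Call a fractional bundle *safe* for $i$ if it has mass at least $1$ on $A_i$, or if its value minus that of its best fractionally held good is at least $(1/2-9\varepsilon)\mathrm{TPS}_i$. A fractional allocation is safe if all its bundles are. For each $f$ we construct a random safe fractional allocation with mean at most $X^f/n$.

A sharer is *heavy* if $d_i\le d_0$ and *light* otherwise. A heavy sharer has $\ell_i=d_i$. A light sharer has $\ell_i=(1+4\varepsilon)d_i$ if this is at most $(1-\varepsilon)n$, and $\ell_i=n$ otherwise. In all cases $\ell_i\le(1+6\varepsilon)d_i$.

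To *serve* a sharer is to give her the bundle $\frac{1-2\varepsilon}{\ell_i}\mathbf 1_{L_i}$. This is safe by (1) and Lemma 5, since its value minus that of any low good is at least
$$\Big(\frac{1-2\varepsilon}{1+6\varepsilon}-\frac12\Big)\frac{R_i(d_i)}{d_i}\ge\Big(\frac12-8\varepsilon\Big)\frac{R_i(d_i)}{d_i}.\tag{3}$$
By (P3), a light sharer with $\ell_i<n$ satisfies
$$n-|h_i|\le(1-\varepsilon)\ell_i.\tag{4}$$

Call the profile *scattered* if $\Gamma_i(H_i)\ge3\delta'n$ for every agent with $d_i\le\delta'n$, and *aligned* otherwise. Agents with $d_i\le\delta' n$ are focused by Lemma 5.

### 5.1 Lotteries for Scattered Profiles

In a scattered profile everyone has constant slack, so concentration suffices.

**Proposition 8.** *For a scattered profile there is a random safe fractional allocation with mean at most $X^f/n$.*

*Proof.* Independently for each agent, draw her plan and proceed as follows.

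- If $d_i\le\delta'n$, give her $h_i+z_i+\Gamma_i\mathbf 1_{H_i}$, scaled to mass $1$. Its mass before scaling is at least $(1+\delta')n$.
- If $d_i>\delta'n$ and she is self-sufficient, give her $h_i+z_i$, scaled to mass $1$. Its mass before scaling is at least $(1+\delta'/3)n$.
- Otherwise serve her with probability $\ell_i/n$, and give her $h_i/|h_i|$ with the remaining probability.

All these bundles are safe and have entries $O(1/n)$. By (P2) and (4), the mean bundle is at most $(1-\varepsilon\delta')X_i^f/n$. So every good has expected load at most $1-\varepsilon\delta'$, and by Hoeffding's inequality it is overloaded with probability $e^{-\Omega(n)}$.

All goods outside $\bigcup_iA_i$ have the same load, so at most $2n^2+1$ loads need checking. Conditioning on no overload multiplies each mean by at most $1+o(1)$, which the slack absorbs. ∎

### 5.2 Beyond Scattered Profiles

An aligned profile may have no slack on contested goods. On the other hand, almost everyone accepts almost all of them, so seats can be exchanged freely. The next lemma makes this precise. In it, $r_i$ is agent $i$'s demand for seats, $\hat u$ is the available capacity, and $u$ is a part of that capacity which covers the demand.

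**Lemma 9.** *For every $\xi\in(0,1)$ there is $\zeta>0$ with the following property. Let $|C|\le(1+\zeta)n$, let $s_1,\dots,s_n\in[0,2]^C$, and put $\bar s=\frac1n\sum_is_i$. Let $r\in[0,1]^n$ and $u\le\hat u$ in $[0,1]^C$ be random vectors on a finite probability space. Suppose that:*

- *(a) $|u|\ge|r|$ always;*
- *(b) $\mathbb Eu\le\bar s\le\mathbb E\hat u$ and $\bar s\ge\xi$;*
- *(c) for each $i$, either $r_i\equiv0$ and $s_i=0$, or $\xi\le\mathbb Er_i\le|s_i|/n$;*
- *(d) in each outcome, all but $\zeta n$ agents have $r_i\ge1-\zeta$, $\mathbb Er_i\ge1-\zeta$ and $\|s_i-\mathbf 1_C\|_1\le\zeta n$;*
- *(e) $|\mathrm{Cov}(r_i,u_g)|\le\zeta$ and $|\mathrm{Cov}(r_i,\hat u_g)|\le\zeta$ for all $i,g$.*

*Then there are random $y_i\ge0$ with $|y_i|=r_i$ and $\sum_iy_i\le\hat u$ always, and $\mathbb Ey_i\le s_i/n$.*

**Proposition 10.** *For an aligned profile and any realization of the plans, there is a random safe fractional allocation in which each agent's mean bundle is at most $Y_i/n$.*

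*Proof sketch.* We draw weights $\theta_i$ with sum $1$ and means about $1/n$. A sharer has weight about $1/\ell_i$ if she is served, and weight zero otherwise. The vector $u=\sum_i\theta_ih_i$ then supplies enough seats for everyone else, and Lemma 9 distributes them. Heavy sharers with $d_i=d$ are served in groups of exactly $d$. Those with too few peers are served in separate outcomes by bag filling. Appendix C has the full proof. ∎

*Proof of Theorem 4.* Draw $f\in F$ uniformly. Apply Proposition 8, or draw the plans and apply Proposition 10. By Lemma 7 the resulting safe fractional allocation has mean at most $x$. Round it by Lemma 2, using the chain $\{A_i\}$ or the prefix chain according to why each bundle is safe. Then top up the marginals to $x$. Every outcome is $(1/2-9\varepsilon)$-TPS, and the mechanism is TIE by Proposition 6. Example 1 gives the matching upper bound. ∎

## 6 Conclusion

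With many agents and free disposal, truthfulness in expectation costs nothing in the worst-case TPS guarantee. It remains open whether $n/(2n-1)$ is truthfully achievable for each fixed $n\ge3$, and whether disposal can be avoided. For the MMS, the asymptotic truthful factor now lies between $1/2$ and $9/10$.

# Appendix

## A The Menus

We drop the agent's index where possible.

### A.1 Proof of Lemma 5

**Part 1.** Let $v^{(j)}$ be the $j$-th largest value. Comparing $d$ with $d-1$ and $d+1$, when these are in range, gives
$$v^{(n-d+1)}\le\frac{R(d)}{2d},\qquad v^{(n-d)}\ge\frac{R(d+1)}{2(d+1)}\ge\frac{\mathrm{TPS}}2 .$$
If $R(d)=0$, then $R(0)=0$ and so $d=0$. If $\mathrm{TPS}>0$, the truncated values sum to $n\,\mathrm{TPS}$, so $|A|\le2n$. If $\mathrm{TPS}=0$, then $d=0$ and $A$ is the top $n$ goods.

**Part 2.** Suppose the agent is focused and $d\ge D$. Part 1 gives $R(0)\ge R(d)/2$ and $R(D)-R(0)\le DR(d)/(2d)$. Hence $d\le D$.

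Next suppose $|A\setminus T|\ge2D$. Then $\mathrm{TPS}>0$, and all goods of $T\cup A$ exceed $\mathrm{TPS}/2$. As the truncated values sum to $n\,\mathrm{TPS}$, at least $2D$ goods of $T$ are below $\mathrm{TPS}$. Therefore $R(D)-R(0)<D\,\mathrm{TPS}<R(0)$, and she is not focused.

Finally, if she is not focused, then $R(D)<2R(d)$, so $c(d)<2c(D)$. For $d<D$ we have $c(d)/c(D)\ge\sqrt{(D+1)/(d+1)}$. It follows that $d\ge D/5$.

**Part 3.** For given $e$, an optimal $p$ fills the top $n-e$ goods. The choice is then worth $b\cdot v-|b|R(e)/(2e)$. Let $e_0$ be the largest minimizer of $R(e)/e$. By convexity the ratio is nondecreasing beyond $e_0$. For $1\le e\le d$, Part 1 gives $R(e)\ge R(d)(d+e)/(2d)\ge eR(d)/d$, so $e_0\ge d$.

If $K|A\cap O|\le3e_0/2$, take $b=K\mathbf 1_{A\cap O}$ and $e=e_0$. This attains the upper bound $K\sum_{g\in O}(v_g-\mathrm{TPS}/2)^+$.

Otherwise start from any optimum. Delete purchases outside $A$, and raise $e$ to $e_0$ if it is smaller. While $|b|<3e/2$, first lower $e$ towards $e_0$, and then increase $b$ on $A\cap O$. No step decreases the value. So some optimum has $\sigma=3/4$, $e\ge e_0$ and $b$ supported on $A\cap O$. Choose one with $e$ largest.

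Every $g\in O$ among the top $\lceil n-e\rceil$ goods now has $b_g=K$. Otherwise we could raise $e$ slightly and $b_g$ by $3/2$ times as much, without loss. Thus $|H\cap O|\le|b|/K+e\le|b|$.

In both cases $p$ is supported on $H$, so $\pi(H)=\sigma(e-d)$. ∎

### A.2 Proof of Lemma 7

**Allowances.** For $g\in A_i$, we have $k_g^{-i}<f$ exactly when $g$ is open. So Lemma 5 applies with $O$ the open goods. Define
$$X^f=\mathbf 1+\Gamma+b-\pi-\tau\mathbf 1_O+2\nu\varphi\mathbf 1_H-2\lambda\mathbf 1_L .$$
Summed over the agents, $\Gamma$ vanishes and $b-\tau\mathbf 1_O$ is nonpositive. The last two terms contribute at most $2n\varphi_g(\nu-\lambda)\le0$ at each good. Thus $\sum_iX_i^f\le n$.

The charge $\tau$ in (2) differs from $\tau\mathbf 1_O$ only when $g\in A$ and $k_g=f+1$. Averaged over $f$, the difference is at most $3K/n$, and it occurs only if $\varphi_g\ge1/2$. The term $\lambda(a_i-\bar a_{-i})$ is at least $4\nu\varphi$ on $H$ and at least $-\lambda$ on $L$. Hence the average of $X^f$ is at most $nx_i$.

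**Roles.** Let $t=|H\cap O|$, and let $\kappa$ be the negative part of $\Gamma$ on $H$. For a focused agent $\kappa=0$. In general $\kappa\le\lambda$ and $|\kappa|\le5\lambda d/2$, since an unfocused agent has $|\kappa|\le\lambda D/2$.

If $d\ge1$ and $|b|\le\varepsilon d$, the agent is a sharer. Set $Y=X^f$ and $\pi'=\pi\le\varepsilon/2$.

Otherwise let
$$\mu=\min\{1,\max\{4\sigma/3,\ |b|/(3d)\}\}\ge\varepsilon/3,$$
with $\mu=1$ if $d=0$.

- With probability $1-\mu$ she is a sharer, with $Y=X^f-b+\pi$ and $\pi'=0$.
- With probability $\mu$ she is self-sufficient, with $Y=X^f-b+\pi+(b-\pi)/\mu$, $\pi'=\pi/\mu\le3/4$, and $z=b/\mu+(1-\kappa-\tau-\pi')\mathbf 1_{H\cap O}$.

Then $\mathbb EY=X^f$. In every role put
$$h=1-(1+\nu)(\kappa+\pi'),\qquad s=1-\kappa-\pi'+\nu\varphi\qquad\text{on }H\cap C,$$
and $s=\varepsilon/8$ on $(A\setminus H)\cap C$. Substitution gives (P1) and (P2). On $L$ we use $Y\ge1-\pi'-4\lambda+z$.

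**(P3).** In the first case $t\le|b|\le\varepsilon d$ and $\pi'(H)\le\varepsilon d/2$. In the second case a sharer has $\mu<1$. Then $b=K\mathbf 1_{A\cap O}$ and $|b|<3d$, so again $t\le\varepsilon d$. In both cases
$$n-|h|\le d+t+(1+\nu)(|\kappa|+\pi'(H))\le(1+2\varepsilon)d.$$
Suppose $d\le d_0$ and $A\cap O\ne\emptyset$. Then $\sigma=3/4$ or $|b|\ge K\ge3d$, so she is self-sufficient with probability $1$. A sharer with $d\le d_0$ therefore has $A\subseteq C$ and $b=\pi=\kappa=0$, which gives the remaining claims.

**(P4).** Let $W=(|b|-\pi(H))/\mu=\sigma(e+d)/\mu$. The definition of $\mu$ and $e\ge d$ give $W\ge3d/2$. Also $t\le|b|\le|b|/\mu\le2W$ and $\pi'(H)\le W$. Thus $|z|\le4W$, and
$$|h|+|z|\ge n-d+W-\nu W-2|\kappa|-\tau t\ge n+W/4 .$$
Finally $z\le K/\mu+1\le4K/\varepsilon$. ∎

## B Distributing Seats: Proof of Lemma 9

In this section $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\xi$. We ignore agents with $r_i\equiv0$ and write $\bar r_i=\mathbb Er_i$. By (d), $|C|-|r|\le3\zeta n$. So every vector in $[0,1]^C$ of mass at least $|r|$ is within $3\zeta n$ of $\mathbf 1_C$ in $\ell_1$.

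**Step 1: making the constraints tight.** By (b), we can replace each $u_g$ by a fixed convex combination of $u_g$ and $\hat u_g$ so that $\mathbb Eu=\bar s$. Put
$$S=|u|-|r|\ge0,\qquad S_i=|s_i|/n-\bar r_i\ge0,$$
so that $\sum_iS_i=\mathbb ES$. Define
$$o_{ig}=\frac{S\,S_i}{\mathbb ES}\cdot\frac{s_{ig}u_g}{s_i\cdot u},$$
with $o=0$ if $\mathbb ES=0$. Let $u'=u-\sum_io_i$ and $y_i^*=s_i/n-\mathbb Eo_i$.

Since $s_i\cdot u\ge|s_i|-6\zeta n\ge\xi n/2$, we have $u'=(1-O(\zeta))u$ and $(\xi/8)s_i/n\le y_i^*\le s_i/n$. Moreover $|u'|=|r|$ always. The matrix $y^*$ has row sums $\bar r_i$ and column sums $\mathbb Eu'_g=\Omega(1)$.

**Step 2: an approximate solution.** Let $\mathcal Q$ be the polytope of matrices $y'$ with the same row and column sums as $y^*$ and with $y^*/2\le y'\le2y^*$. For $y'\in\mathcal Q$ set
$$y_{ig}=\frac{r_i}{\bar r_i}\,y'_{ig}\,\frac{u'_g}{W_g},\qquad W_g=\sum_j\frac{r_j}{\bar r_j}y'_{jg}.$$
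The column sums of $y$ are $u'$. Since $y'\le4/n$, condition (d) gives $W_g=(1\pm O(\zeta))\mathbb Eu'_g$. Together with $\|u'-\mathbb Eu'\|_1=O(\zeta n)$, this gives $|y_i|=(1\pm O(\zeta))r_i$. By (e), $\mathbb Ey_{ig}=(1\pm O(\zeta))y'_{ig}$.

**Step 3: repairing the rows.** Let $e_i=r_i-|y_i|$, so $\sum_ie_i=0$. Let $J$ be the set of agents satisfying the inequalities in (d). For $j\in J$ let $C_j=\{g:s_{jg}\ge1/2,\ u'_g\ge1/2\}$. This set omits $O(\zeta n)$ goods, and $y_{jg}=\Omega(1/n)$ on it.

Since $y_{ig}=O(r_i/n)$, we have $y_i(C_j)\ge r_i/2$. For each $i$ with $r_i>0$ and each $j\in J$, simultaneously transfer the signed vector
$$\frac{e_i}{|J|}\cdot\frac{y_i\mathbf 1_{C_j}}{y_i(C_j)}$$
from row $j$ to row $i$. Columns are unchanged. Row $i$ receives mass $e_i$, and each $j\in J$ gives away net mass zero. So every row sum becomes $r_i$. Each entry changes by a factor $1\pm O(\zeta)$ and stays nonnegative.

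**Step 4: repairing the mean.** Let $\Phi(y')$ be the mean of the repaired matrix. It is continuous in $y'$, has the row and column sums of $y^*$, and equals $(1\pm O(\zeta))y'$ entrywise. For small $\zeta$, the map $y'\mapsto y^*+y'-\Phi(y')$ therefore sends $\mathcal Q$ into itself. By Brouwer's theorem it has a fixed point, at which $\Phi(y')=y^*\le s/n$. ∎

## C Aligned Profiles: Proof of Proposition 10

### C.1 Structure of the profile

We first define $\ell_i$ for self-sufficient agents. If $|z_i|\ge1.02n$, let $\ell_i=n$. Otherwise let $\ell_i=\min\{|z_i|,0.98n\}$, and scale $z_i$ down to mass $\ell_i$. By (P4), inequality (4) now holds for every non-heavy agent with $\ell_i<n$. For all agents with $\ell_i=n$, reset $h_i=s_i=0$.

Call $i$ an *outlier* if $\ell_i>\gamma n$, and a *core* agent otherwise. Let $n'$ be the number of core agents.

**Lemma 11.** *There are at most $\gamma n$ outliers, and $|C|\le(1+\gamma)n$.*

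*Proof.* Let $H^*$ be the high set of an agent witnessing alignment. Then $|H^*|\ge(1-\delta')n$, and the average of $\sum_{g\in H^*}(1-\psi_{jg})$ over the other agents is below $3\delta'n/\lambda$.

Call $j$ *typical* if she is focused and $|H^*\setminus T_j|\le D$. For any other agent the sum is at least $D/4$. So for small $\delta'$, all but $\gamma n$ agents are typical. By Lemma 5, a typical $j$ has $|H^*\setminus H_j|\le2D$ and $|A_j\setminus H^*|\le4D$.

Each contested good is accepted by at least $\eta n/2$ typical agents, so $|C\setminus H^*|\le8D/\eta\le\gamma n$. Each open good is low for at least $n/2$ typical agents, so $|H^*\cap O|\le4D$. A typical agent therefore has $d_j\le D$ and $|A_j\cap O|\le8D$. In either role, $\ell_j\le32KD/\varepsilon\le\gamma n$. ∎

Divide the core into *classes*: the self-sufficient agents, the light sharers, and, for each $d\le d_0$, the heavy sharers with $d_i=d$. The members of a heavy class are *rare* if $d\ge2$ and the class has fewer than $2d$ members. There are $O(1)$ rare agents.

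Call a good *universal* if $\varphi_g\le n^{-1/4}$. Universal goods are contested.

**Lemma 12.** *There is a set $G_0$ of at least $\eta n/4$ non-rare core agents such that one of the following holds.*

- *(Slack case) Every heavy $j\in G_0$ has $|s_j|\ge n-d_j+n^{-4/5}$.*
- *(Tight case) Every $j\in G_0$ is heavy with $A_j=H_j=C$, and all contested goods are universal.*

*Proof.* Call a heavy agent *tight* if she violates the inequality of the slack case. If at least $\eta n/2$ core agents are not tight, that case holds.

Otherwise every contested good is accepted by a tight agent. By (P1) and (P3), a tight agent has $A_j=H_j\subseteq C$ and $\varphi(H_j)\le n^{-4/5}/\nu\le n^{-1/4}$. So all contested goods are universal.

Take a tight agent whose high set $H$ is largest. All but $n^{3/4}$ agents have high sets containing $H$. Hence at least $n/2$ non-rare tight agents have high set exactly $H$. Each universal good is high for one of them, so $H=C$. ∎

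Normalize each rare agent's valuation so that $v_i(L_i)=d_i$. Then $\mathrm{TPS}_i\le1$, and her low goods are worth at most $1/2$ each. Call a low good of hers *big* if it is worth more than $\varepsilon/d_0$. There are $O(1)$ big goods in total. So some $G\subseteq G_0$ of size $\Omega(n)$ consists of agents who accept the same big goods. From now on, reset $s_i=0$ on $L_i$ for every rare $i$.

### C.2 Serving a rare agent

**Lemma 13.** *Let $i$ be rare and $d=d_i$. There are a random set $P$ with $H_i\subseteq P\subseteq C$, a random set $Q\subseteq G$ with $|P|+|Q|+1=n$, and a random fractional allocation of $M\setminus P$ among $Q\cup\{i\}$, such that:*

1. *All its bundles are safe. Apart from $O(1)$* blocked *goods, which lie outside $P$, each good has load at most $1-\varepsilon$.*
2. *The mean bundle of $i$ is at most $\frac{1-10\lambda}{d}\mathbf 1_{L_i}$.*
3. *Each $j\in G$ lies in $Q$ with probability $O(1/n)$, and receives no part of a universal good. In the tight case this probability is $d_j(d-1)/(d|G|)$.*
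4. *Each universal good of $L_i$ lies outside $P$ with probability at least $1/d$.*

*Proof.* Consider the goods of $L_i$ that are universal, or are big and accepted by $G$. Let $U$ consist of all of them if there are at most $d$, and of any $d$ of them otherwise. Put $k=d-|U|$.

Draw distinct agents uniformly from $G$: one designated for each non-universal good of $U$, and $k$ further *companions*. In turn, each companion reserves an acceptable unreserved good of $L_i\setminus U$, if there is one. Let $k'$ companions be left without a good, and let $L'$ be the unreserved part of $L_i\setminus U$.

Reserved goods are not big, so $v_i(L')\ge d-v_i(U)-\varepsilon$. Companions with zero TPS need nothing; normalize the TPS of the others to $1$. Exactly $n-k'$ goods lie outside $L'$. So each of the $k'$ remaining companions with positive TPS values $L'$ at $k'$ or more, and each of its goods at $1/2$ or less.

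We pick uniformly one of $d$ scenarios: one for each $c\in U$, in which $c$ is *withheld*, and $k$ *plain* scenarios. The set $P$ consists of $H_i$ and the universal goods of $U$ that are not withheld. Every other non-withheld good of $U$ goes to its designated agent.

In a plain scenario one companion is dismissed, chosen from the $k'$ if $k'>0$. The set $Q$ consists of the undismissed companions and the designated agents who receive a good. Companions in $Q$ receive their reserved goods. This gives $|P|+|Q|+1=n$ and property 4.

If there are any companions, $U$ contains every universal good of $L_i$. In the tight case $U=C\setminus H_i$ and $k=d_j$, and the sizes of $Q$ over the $d$ scenarios sum to $|U|k+k(k-1)=k(d-1)$. This gives property 3. It remains to divide $L'$.

*Scenarios with a withheld good.* Partition $L_i$ into at most $4d+1$ blocks, each worth at most $1/2$ to $i$. Forbid at most one block to her at random, each block with probability $10\lambda$. Write $v'$ for her valuation with forbidden goods set to zero.

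Process the goods $c\in U$ in order. In the scenario for $c$, she takes $c$ unless it is forbidden. A good of $L'$ is *available* if it is neither forbidden nor used by her in an earlier scenario. We maintain that each earlier scenario $c'$ used value at most $1-v'_{c'}$ from $L'$. The available value is therefore at least $k+\frac12-\varepsilon-v'_c$.

Let her demand be $(\frac12-\varepsilon-v'_c)^+$, counting only available goods. Let each of the $k'$ companions with positive TPS have demand $1/2$. Agents with positive demand wait. Add goods of $L'$ to a bag until it meets the demand of a waiting agent. Give it to such an agent, *preferring a companion*, and start a new bag.

A companion's bag is worth less than $1$ to every waiting agent. The bag of $i$ is worth less than $1/2$ to every waiting companion. So a waiting companion always has value at least $k'-(k'-1)-\frac12=\frac12$ left, and $i$ always has at least her demand left. All demands are therefore met. Agent $i$ keeps the available goods of her bag, which are worth at most $1-v'_c$, as required.

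Each recipient of a bag now keeps whole its goods worth more than $\varepsilon$ to her, and a $1-\varepsilon$ fraction of the others. The bundles are safe. Only $O(1)$ goods are held whole, and we declare these blocked.

*Plain scenarios.* For the given companions, let $w_g$ be the probability that $i$ uses $g\in L'$ in some withheld scenario. Then $w_g\le1-10\lambda$ and $v_i\cdot w\le|U|-(1-10\lambda)v_i(U)$. Hence $(1-10\lambda)\mathbf 1_{L'}-w$ is worth at least $k-2\varepsilon$ to her.

Give her this vector multiplied by $(1-\varepsilon)/k$. If $k'>0$, give each of the $k'-1$ undismissed companions without a good the bundle $\frac{1-\varepsilon}{k'}\mathbf 1_{L'}$. Loads on $L'$ are at most $1-\varepsilon$. Each of these bundles that is needed is worth at least $1-3\varepsilon$ and consists of goods worth at most $1/2$, so it is safe. Goods held whole are again blocked.

Summed over the $d$ scenarios, her expected use of each low good is at most $1-10\lambda$. This gives property 2. ∎

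### C.3 The random outcome

**Outliers.** Sample the outlying sharers evenly, with probabilities $\ell_j/n$ and weights $1/\ell_j$, and serve those sampled. Set $\theta_j=1/\ell_j$ for a served outlier, $\theta_j=0$ for an unserved outlying sharer, and $\theta_j=1/n$ for a self-sufficient outlier. Their total weight $\Theta$ is at most $2\gamma$, and $\mathbb E(1-\Theta)=n'/n$.

Independently, for each rare $i$, run Lemma 13 with probability $d_i/n'$. These *rare outcomes* have total probability $q=O(1/n)$. All other outcomes are *regular*.

**Regular outcomes.** For non-rare core agents put
$$\omega_j=\frac1{n'}-\frac{\mathbf 1[j\in G]}{n'|G|}\sum_{i\text{ rare}}(d_i-1).$$
These numbers sum to $1-q$. We draw a probability vector $\vartheta$ with mean $\omega'=\omega/(1-q)$.

Call the light or the self-sufficient class *minor* if its total $\omega'$ is below $\varepsilon/10$. All other non-rare classes are *major*. In a minor self-sufficient class, set $\vartheta_j=\omega'_j$. In a minor light class, sample evenly with probabilities $\ell_j\omega'_j$, serve those sampled, and set $\vartheta_j=1/\ell_j$ for them. The total weight $B$ assigned so far is at most $\varepsilon/4$.

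Independently pick a major class with probability proportional to its total $\omega'$. Let $p$ be $\omega'$ normalized on that class.

- If it is self-sufficient, set $\vartheta_j=(1-B)p_j$.
- If it is heavy with parameter $d$, serve exactly $d$ members, each $j$ with probability $dp_j\le1$. Set $\vartheta_j=(1-B)/d$ for them.
- If it is light, sample a set evenly with probabilities $\ell_jp_j\le1$. Its total weight $\Lambda=\sum1/\ell_j$ has mean $1$ and lies within $1/d_0$ of $1$. Multiply the probability of each set by its $\Lambda$. Draw from this new distribution, serve the set, and put $\vartheta_j=(1-B)/(\ell_j\Lambda)$ for its members.

All other entries of $\vartheta$ are zero. In each case $\mathbb E\vartheta=\omega'$. For core agents put $\theta_j=(1-\Theta)\vartheta_j$ in regular outcomes and $\theta_j=0$ in rare ones.

In regular outcomes $\sum_j\theta_j=1$. Over the whole experiment, $\mathbb E\theta_j=1/n$ for outliers and $\mathbb E\theta_j=\omega_jn'/n\le1/n$ for non-rare core agents. Served agents have $\theta_j\ge(1-\varepsilon)/\ell_j$, and self-sufficient agents have $\theta_j\le20/(\varepsilon n)$.

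In a regular outcome, a served sharer has $r_j=0$ and any other sharer has $r_j=1$. A self-sufficient agent receives $\theta_jz_j$ and has $r_j=(1-\theta_j|z_j|)^+$. Put $u=\sum_j\theta_jh_j$.

**Rare outcomes.** The agents of $Q\cup\{i\}$ receive their bundles from Lemma 13 and have $r_j=0$. Other core agents have $r_j=1$. Outliers are treated as in a regular outcome, with blocked goods deleted from their bundles and from $h_j$ and $z_j$. This removes mass $O(1/n)$ from each bundle, so served outliers remain safe by (3). Put
$$u=\sum_{j\text{ outlier}}\theta_jh_j+(1-\Theta)\mathbf 1_P .$$

In both kinds of outcome, let $\hat u$ be the capacity left on $C$ by the bundles assigned so far.

### C.4 Verification

**Capacities.** A served agent takes at most $(1-\varepsilon)\theta_j$ of each low good, and $h_j$ vanishes on low goods. So $u\le\hat u$ in regular outcomes, and on $P$ in rare outcomes. In a regular outcome an open good has load at most
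$$1-\varepsilon+3\eta n\cdot\frac{20}{\varepsilon n}\cdot\frac{4K}\varepsilon\le1 .$$
In a rare outcome, outliers add nothing to blocked goods. To any other good outside $P$ they add at most $8\gamma K/\varepsilon\le\varepsilon$, including their part of $u$.

**Allowances.** Being served uses at most $(1-\varepsilon)/n$ of each low good in expectation, and $\mathbb E\theta_jz_j\le z_j/n$. Membership in $Q$ has probability $O(n^{-2})$ and involves only non-universal goods. For these, $\nu\varphi_g/n=\Omega(n^{-7/4})$ covers it. A rare agent uses at most $(1-10\lambda)/n'\le(1-4\lambda)/n$ of each low good.

By (P2) and (P3), the mean bundle of each $j$ plus $s_j/n$ is at most $Y_j/n$. It remains to check the conditions of Lemma 9, which we apply with $\xi=\eta\varepsilon/16$.

**Condition (a).** By (P3) and (4), every agent has $\theta_j(n-|h_j|)\le1-r_j$. Summing gives (a) in regular outcomes.

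For an outlier with $\ell_j<n$, (4) has slack at least $\varepsilon\gamma n$. So her inequality survives the deletion of $O(1)$ blocked goods. For an outlier with $\ell_j=n$, both sides remain $1$. Together with $n-|P|=|Q|+1$, this gives (a) in rare outcomes.

**Condition (b).** Each $g\in C$ is accepted by at least $\eta n/2$ non-rare core agents, so $\bar s_g\ge\xi$.

The quantity $s_{jg}+n\cdot(\text{mean use of }g\text{ by }j)$ is at most $1+2\nu\varphi_g$ if $g\in H_j$, and at most $1-\lambda$ if $g\in L_j$. Its average over $j$ is thus at most $1$, which says $\bar s_g\le\mathbb E\hat u_g$.

For the last inequality put $\Delta_j=1-h_{jg}$ and $\bar h=\frac1n\sum_jh_j$. In regular outcomes $1-u_g=\sum_j\theta_j\Delta_j$. In rare outcomes,
$$1-u_g\ge\sum_{j\text{ outlier}}\theta_j\Delta_j+(1-\Theta)\mathbf 1[g\notin P].$$
Each non-rare agent outside $G$ thus contributes $\Delta_j/n$ to $\mathbb E(1-u_g)$, and each member of $G$ contributes $(1/n-O(n^{-2}))\Delta_j$. If $g$ is universal, each rare agent contributes at least $\Delta_i/n$, by property 4 of Lemma 13. Hence
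$$\mathbb Eu_g\le\bar h_g+O(n^{-2})\sum_{j\in G}\Delta_j+O(n^{-1})\mathbf 1[\varphi_g>n^{-1/4}].$$
On the other hand, (P1) gives
$$\bar s_g\ge\bar h_g+\frac\nu{2n}\sum_{j\in G:\,g\in H_j}\Delta_j+\frac{\eta\nu\varphi_g}2 .$$
Only $\varphi_gn$ agents have $g\notin H_j$, and $\nu=\Theta(n^{-1/2})$. So $\mathbb Eu_g\le\bar s_g$ for large $n$.

**Condition (c).** Agents with $\ell_j=n$ have $r_j\equiv0$ and $s_j=0$. Other outliers have $\mathbb Er_j\ge\varepsilon$, and core agents have $\mathbb Er_j\ge1-3\gamma$. We must show that $\mathbb E(1-r_j)\ge(n-|s_j|)/n$.

- A non-heavy agent has $\mathbb E(1-r_j)\ge(1-\varepsilon)\ell_j/n$, which suffices by (4).
- A heavy agent outside $G$, rare or not, has $r_j=0$ with probability at least $d_j/n'\ge d_j/n$.
- A heavy $j\in G$ is served in regular outcomes with probability at least $d_j\omega_j\ge d_j/n-O(n^{-2})$. This suffices in the slack case. In the tight case she also lies in $Q$ with probability $\sum_{i\text{ rare}}d_j(d_i-1)/(n'|G|)$, which brings the total to at least $d_j/n'$.

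**Conditions (d) and (e).** At most $2\gamma n$ core agents are served in any outcome, and $|Q|<d_0$. A self-sufficient core agent outside $Q$ has $r_j\ge1-20\gamma/\varepsilon$. Every core agent has $\|s_j-\mathbf 1_C\|_1\le3\gamma n$.

For a core agent the covariances in (e) are at most $\mathbb E(1-r_j)\le3\gamma$ in absolute value. For an outlier, $r_j$ is within $O(1/n)$ of a function of the outlier draw. Both $u_g$ and $\hat u_g$ are within $2\gamma$ of functions of the independent core draw. So her covariances are at most $5\gamma$ in absolute value. As $\gamma$ is chosen after $\xi$, both conditions hold, as does $|C|\le(1+\zeta)n$.

Lemma 9 now supplies seats of mass $r_j$, supported on $A_j\cap C$, which fit into $\hat u$ and have mean at most $s_j/n$. After adding them, every agent who did not already have a safe bundle has mass at least $1$ on acceptable goods. Each mean bundle is at most $Y_j/n$. ∎
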